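\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{The intersection of two 3-spheres in the 5-sphere:\\
a short proof of Ogasa's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

Two 3-spheres that meet transversely in $S^5$ cut out a link in each other.
Ogasa determined which pairs of links occur, for any prescribed knot types of
the two spheres. The answer involves only linking numbers mod 2 and the Arf
invariant. We give a short, self-contained proof. Up to tying in local knots,
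one sphere is the standard one and the other is the graph of a function over
an unknotted 3-sphere in $S^4$. The proof needs no pass-moves, Kirby calculus
or spin cobordism groups.

\section{Introduction and main result}

Suppose that two oriented 3-spheres in $S^5$ meet transversely. Their
intersection is an oriented closed 1-manifold, which can be viewed as a link in
either sphere. Each sphere is also a knot in $S^5$. Ogasa \cite{O1} asked which
links and knots arise together in this way, and settled the question. The
purpose of this paper is to simplify the proof.

We first fix the terminology. Everything is smooth. A {\it link} is an oriented
closed 1-manifold in $S^3$ with numbered components. A {\it 3-knot} is an
oriented submanifold of $S^5$ diffeomorphic to $S^3$ (in this dimension, PL
homeomorphic means the same). {\it Equivalences} are diffeomorphisms of the
ambient sphere that respect all orientations and numberings. A link
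$L=(K_1,\dots,K_m)$ is {\it proper} if every $\lk(K_j,L-K_j)$ is even.

\begin{defn}
Let $L_i=(K_{i1},\dots,K_{im})$ be links and $X_i$ be 3-knots $(i=1,2)$. We call
$(L_1,L_2,X_1,X_2)$ {\it realizable} if there are mutually transverse
embeddings $f_1,f_2:S^3\to S^5$ such that $f_i(S^3)$ is equivalent to $X_i$ and
$f_i^{-1}(C)$ is equivalent to $L_i$. Here $C=f_1(S^3)\cap f_2(S^3)$ carries the
intersection orientation and some numbering $C_1,\dots,C_m$ of its components.
\end{defn}

\begin{thm}[Ogasa {\cite[Theorem 1.1]{O1}}]\label{main}
The 4-tuple $(L_1,L_2,X_1,X_2)$ is realizable exactly when one of the following
holds.

{\rm(1)} The two links are proper and $\Arf(L_1)=\Arf(L_2)$.

{\rm(2)} The two links are non-proper and, for every $j$,
\[
\lk(K_{1j},L_1-K_{1j})\equiv\lk(K_{2j},L_2-K_{2j})\pmod 2 .
\]
\end{thm}

In \cite{O1} sufficiency is proved in three stages. First the case $L_1=L_2$ is
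constructed. Next the classification of links up to pass-moves \cite{K,MN} is
invoked, in a form that places all the moves on one Seifert surface. Finally
each move is imitated by two ambient surgeries, and Kirby calculus shows that
the result is an unknotted sphere. In \cite{O2} Ogasa uses pass-moves again for
the problem in higher dimensions. We know of no other approach. (A second
theorem of \cite{O1}, on the double curve of one immersed sphere, is not
discussed here.)

We treat all pairs of links at once. A single Dehn twist matches the mod 2
Seifert forms of $L_1$ and $L_2$. General position then gives a diffeomorphism
$\Phi$ of $S^4$ that carries one Seifert surface to the other. The two spheres
are
\[
x\longmapsto(\Phi(x),h(x)),\qquad x\longmapsto(x,0)
\qquad\text{in } S^4\times\R\subset S^5,
\]
where $h$ is a cut-off function. Both links, and the triviality of both
spheres, are read off from this formula.

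\begin{note}
The new point is this construction; its ingredients are classical. The invariant
$\delta$ of \S2 and its properties go back to Pontryagin \cite{Po}. In \S3 we
keep Ogasa's idea of intersecting two Seifert hypersurfaces, and replace spin
cobordism by a direct calculation. The effect of a Dehn twist on a quadratic
form is well known (see \cite{J} for these forms). Pinkall \cite{Pi} and
Hirose--Yasuhara \cite{HY} showed that the mod 2 Seifert form determines a
surface in $S^3$ up to regular homotopy. Lemma \ref{iso} is a four-dimensional
counterpart, proved by the usual argument for 1-handles (compare \cite{GS}).
The quarter turn in that lemma also appears, for $L_1=L_2$, in
\cite[Lemma 4.4]{O1}.
\end{note}

The plan is as follows. In \S2 we express the mod 2 Seifert form in terms of
framed circles. In \S3 we show that the condition of Theorem \ref{main} is
necessary, and in \S4 that it is sufficient. We use the basic theorems of
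differential topology \cite{H} freely, and no result of \cite{O1}.

\section{Framed circles and the Arf invariant}

Homology has coefficients in $\Z_2$. For a compact surface $F$, let $\hat F$ be
$F$ with its boundary circles capped by discs.

We recall the Arf invariant from \cite[Chapter 10]{L}. Let $F\subset S^3$ be a
compact oriented surface with oriented boundary $L=(K_1,\dots,K_m)$. For
$x\in H_1(F)$ put $q_F(x)=\lk(x,x^+)\bmod 2$, where $x^+$ is the positive
push-off. Then
\begin{equation}\label{quad}
q_F(x+y)=q_F(x)+q_F(y)+x\cdot y,\qquad
q_F(K_j)=\lk(K_j,L-K_j)\bmod 2 .
\end{equation}
If $L$ is proper, $q_F$ descends to a nonsingular quadratic form on
$H_1(\hat F)$. The Arf invariant of this form, that is, the value which it takes
more often, depends only on $L$ and is $\Arf(L)$. Here $F$ may be disconnected:
closed components contribute $0$, and the others can be joined by tubes without
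changing the form. The Arf invariant of forms is additive under orthogonal sum.
It is $0$ for a form that vanishes on a subspace of half the dimension.

Now let $M$ be a manifold of dimension at least 3 with a {\it stable framing},
that is, a trivialization of $TM\oplus\R^k$. Put $n=\dim M+k$. For example, a
normal framing of $M\subset\R^n$ gives a stable framing. Let $a\subset M$ be a
circle with a normal framing. The tangent vector of $a$, the framing of $a$ and
the basis of $\R^k$ form a loop in $GL_n(\R)$. Each component of this group has
fundamental group $\Z_2$, generated by one full turn in a plane. Put
\[
\delta(a)=0\ \text{ if the loop is essential},\qquad
\delta(a)=1\ \text{ otherwise}.
\]
This number is unchanged by isotopy, by increasing $k$, and by permuting the
vectors or changing their signs.

Let $M$ be 3-dimensional. A surface $G\subset M$ frames any two-sided or boundary
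circle $a\subset G$, by the normal to $a$ in $G$ and the normal to $G$ in $M$. We
write $\delta_M(a,G)$ for the resulting value.

\begin{lem}\label{bound}
Let $G$ be a compact surface, orientable or not, in a stably framed 3-manifold
$M$. Then the sum of $\delta_M(a,G)$ over the components $a$ of $\partial G$ is
$0$ in $\Z_2$.
\end{lem}

\begin{proof}
Immerse the closed surface $\hat G$ in $\R^3$. As $M$ and $\R^3$ are orientable,
the normal bundle of $G$ in either one is the orientation line bundle of $G$. So
the immersion gives a trivialization of $TM|_G$. With respect to it every $a$ has
$\delta=0$, because its frame makes one full turn relative to a frame that extends
over the capping disc. This trivialization differs from the given stable framing
by a map $g:G\to GL_n(\R)$. Hence the sum in question is $g_*[\partial G]$, which
is $0$.
\end{proof}

\begin{lem}\label{seif}
Let $M$ be $S^3$ or $\R^3$, with any stable framing. If $a$ is a circle on an
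oriented surface $F\subset M$, then $\delta_M(a,F)=q_F(a)$.
\end{lem}

\begin{proof}
The framing given by a Seifert surface of the knot $a$ has $\delta=0$, by Lemma
\ref{bound}. The framing given by $F$ differs from it by $\lk(a,a^+)$ full turns.
\end{proof}

\section{Necessity of the condition}

Throughout this section $f_1,f_2$ realize $(L_1,L_2,X_1,X_2)$. The ``only if''
half of Theorem \ref{main} consists of the next two statements.

\begin{prop}\label{parity}
$\lk(K_{1j},L_1-K_{1j})\equiv\lk(K_{2j},L_2-K_{2j})\pmod 2$ for every $j$.
\end{prop}

\begin{prop}\label{arf}
If the links are proper, then $\Arf(L_1)=\Arf(L_2)$.
\end{prop}

Put $S_i=f_i(S^3)$, and choose a compact oriented 4-manifold $V_i\subset S^5$ with
boundary $S_i$. Perturb the interiors so that each of $V_1,S_1$ is transverse to
each of $V_2,S_2$. After deleting a point we may work in $\R^5$. Put
\[
W=V_1\cap V_2,\qquad F_1=S_1\cap V_2,\qquad F_2=V_1\cap S_2 .
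\]
Then $W$ is a compact 3-manifold with boundary $F_1\cup F_2$ and a corner along
$C$. The surface $F_i\subset S_i$ has an orientation with oriented boundary $C$.
Write $q_i$ for its quadratic form.

Along $W$ choose a vector field $n_1$ that is tangent to $V_2$, positively
transverse to $V_1$, and tangent to $S_2$ at the points of $F_2$. Choose $n_2$ in
the same way with the indices exchanged. The normal framing $(n_1,n_2)$ gives $W$
a stable framing.

\begin{lem}\label{same}
$\delta_W(a,F_i)=q_i(a)$ for every circle $a\subset F_i$.
\end{lem}

\begin{proof}
By symmetry let $i=1$. Let $a'$ be the tangent to $a$, let $u$ be its normal in
$F_1$, and let $w$ be the inward normal to $F_1$ in $W$. Then $\delta_W(a,F_1)$ is
computed from the frame $(a',u,w,n_1,n_2)$.

Frame $S_1\subset\R^5$ by its inward normal in $V_1$ and the positive normal to
$V_1$. Along $F_1$ we may take these to be $w$ and $n_1$, while $n_2$ is a normal
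to $F_1$ in $S_1$. So $\delta_{S_1}(a,F_1)$ is computed from $(a',u,n_2,w,n_1)$.
The two frames differ by a permutation, and Lemma \ref{seif} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parity}]
The normals to $C_j$ in $F_1$ and in $F_2$ together frame $C_j$ in $W$. Up to
order, this is the framing given by either surface. Hence $q_1(C_j)=q_2(C_j)$ by
Lemma \ref{same}. Now use \eqref{quad}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arf}]
Round the corner of $W$ and attach a 2-handle along each $C_j$. The resulting
3-manifold $\hat W$ has boundary $\hat F_1\amalg\hat F_2$. By Poincar\'e duality,
the kernel $\Lambda$ of
\[
H_1(\hat F_1)\oplus H_1(\hat F_2)\longrightarrow
H_1(\hat W)=H_1(W)/\langle C_1,\dots,C_m\rangle
\]
has half the dimension of the left side. It is therefore enough to show that
$q_1\oplus q_2$ vanishes on $\Lambda$.

Let $(x_1,x_2)\in\Lambda$, and represent $x_i$ by a union $A_i$ of disjoint circles
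in $\Int F_i$. After adding parallel copies of some $C_j$ to $A_1$, we have
$[A_1\cup A_2]=0$ in $H_1(W)$. So $A_1\cup A_2$ bounds a properly embedded compact
surface $G\subset W$, possibly non-orientable. As $G$ is transverse to
$\partial W$, it frames each circle of $A_i$ as $F_i$ does, up to order. Lemmas
\ref{same} and \ref{bound} give $q_1(x_1)+q_2(x_2)=0$.
\end{proof}

\section{Sufficiency of the condition}

Throughout this section $L_1$ and $L_2$ satisfy (1) or (2) of Theorem \ref{main}.
The ``if'' half of the theorem is the following.

\begin{prop}\label{suff}
$(L_1,L_2,X_1,X_2)$ is realizable for all 3-knots $X_1,X_2$.
\end{prop}

We need two lemmas. We regard $S^3=\R^3\cup\{\infty\}$ as a subset of
$S^4=(\R^3\times\R)\cup\{\infty\}$, and place the links in $\R^3$.

\begin{lem}\label{twist}
There are connected Seifert surfaces $F_i\subset\R^3$ for $L_i$ and an orientation
preserving diffeomorphism $\varphi:F_1\to F_2$ such that $\varphi(K_{1j})=K_{2j}$
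for all $j$ and $q_{F_2}\circ\varphi_*=q_{F_1}$.
\end{lem}

\begin{proof}
Take connected Seifert surfaces, and add tubes until their genera agree. Choose an
orientation preserving diffeomorphism $\psi:F_1\to F_2$ with
$\psi(K_{1j})=K_{2j}$. Put $q=q_{F_1}$ and $q'=q_{F_2}\circ\psi_*$. By \eqref{quad}
and the hypothesis, $q+q'$ is linear and vanishes on the boundary circles. It thus
factors through $H_1(\hat F_1)$, where the intersection form is nonsingular. So
there is $c\in H_1(F_1)$ such that, for all $x$,
\[
q(x)=q'(x)+c\cdot x=q'(x+c)+q'(c).
\]

We may assume that $q'(c)=0$. Indeed, in case (1) the formula shows that
$\Arf(L_1)=\Arf(L_2)+q'(c)$. In case (2) some boundary circle has $q'=1$, and adding
it to $c$ changes $q'(c)$ but not $c\cdot x$.

Represent $c$ by disjoint circles in $\Int F_1$ and join them by bands into one
circle. The Dehn twist $T$ about this circle acts by $T_*x=x+(c\cdot x)c$. Hence
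\[
q'(T_*x)=q'(x)+(c\cdot x)\bigl(q'(c)+1\bigr)=q(x),
\]
and we take $\varphi=\psi\circ T$.
\end{proof}

Write $F=F_1$. Choose orientation preserving embeddings
$e_1,e_2:F\times[-1,1]\to\R^3$ with $e_1(p,0)=p$ and $e_2(p,0)=\varphi(p)$. The next
lemma moves $F_1$ onto $F_2$ and turns its thickening perpendicular to $\R^3$.

\begin{lem}\label{iso}
There is a diffeomorphism $\Phi$ of $S^4$, isotopic to the identity, such that
$\Phi(e_1(p,s))=(\varphi(p),s)\in\R^3\times\R$ for all $(p,s)\in F\times[-1,1]$.
\end{lem}

\begin{proof}
Define orientation preserving embeddings $E_1,E_2:F\times D^2\to\R^4$ by
\[
E_1(p,s,t)=(e_1(p,s),t),\qquad E_2(p,s,t)=(e_2(p,-t),s).
\]
We shall move $E_1$ to $E_2$ by a compactly supported ambient isotopy. Setting
$t=0$ then gives the lemma.

Write $F$ as a disc $D$ with bands. Then $F\times D^2$ is a 4-ball $B=D\times D^2$
with one 1-handle for each band. Close up the core of the $k$-th band inside $D$ to
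a circle $a_k$. Frame $a_k\times0$ by its normal in $F$ and by
$\partial_s,\partial_t$. By Lemma \ref{seif}, the images of this framed circle
under $E_1$ and $E_2$ have $\delta=q_{F_1}(a_k)$ and
$\delta=q_{F_2}(\varphi(a_k))$. These values are equal by Lemma \ref{twist}, and
ambient isotopies preserve them.

{\it The ball.} Any two orientation preserving embeddings of a 4-ball in $\R^4$ are
ambient isotopic (the disc theorem). So we may assume that $E_1=E_2$ on a
neighborhood of $B$.

{\it The cores.} The images of the cores of the 1-handles under $E_1$ and $E_2$ are
now two systems of disjoint arcs, which agree near their ends. They lie in the
complement of $E_2(\Int B)$, which is simply connected, so they are homotopic
relative to their ends. In a 4-manifold a generic homotopy of arcs is an isotopy.
By isotopy extension we may assume that $E_1=E_2$ on the cores as well.

{\it The framings.} The two framings of the circle $E_2(a_k\times0)$ now agree
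except along the $k$-th core, where they differ by a loop in $GL_3^+(\R)$. They have
the same $\delta$, and $\pi_1GL_3^+(\R)\to\pi_1GL_4^+(\R)$ is an isomorphism, so this
loop is null-homotopic. Thus the two framings of each core are homotopic relative to
its ends. By uniqueness of tubular neighborhoods, a last isotopy, fixed on
$E_2(B)$, makes $E_1=E_2$ on the 1-handles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
Let $F'$ be $F$ minus an open collar of its boundary. Choose a function
$h:S^3\to\R$ such that

(a) $h=1$ outside a compact subset of the interior of $e_1(F\times[-1,1])$;

(b) $h|_F$ has $0$ as a regular value, and is $\le0$ exactly on $F'$.

\noindent
Identify $S^5$ minus two poles with $S^4\times\R$, and define embeddings
$f_1,f_2:S^3\to S^5$ by
\[
f_1(x)=(\Phi(x),h(x)),\qquad f_2(x)=(x,0).
\]
If $\Phi_r$ is an isotopy from the identity to $\Phi$, then $(\Phi_r(x),r\,h(x))$ is
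an isotopy from $f_2$ to $f_1$. So both spheres are unknotted.

If $f_1(x)$ lies on $f_2(S^3)$, then $h(x)=0$, and so $x$ has the form $e_1(p,s)$ by
(a). For points of this form Lemma \ref{iso} gives
\[
f_1(x)=(\varphi(p),\,s,\,h(x))\in\R^3\times\R\times\R .
\]
In these coordinates $f_2(S^3)$ is $\R^3\times0\times0$. So the intersection $C$ is
given by $s=h=0$. By (b) it is transverse, and
\[
f_1^{-1}(C)=\partial F',\qquad f_2^{-1}(C)=\varphi(\partial F'),\qquad
f_1=f_2\circ\varphi\ \text{ on }\partial F' .
\]

The intersection orientation of $f_1^{-1}(C)$ is determined by the coorientation
$(ds,dh)$. Now $s$ increases along the positive normal to $F$, and $h$ increases
outward across $\partial F'$. Hence this orientation either agrees with the boundary
orientation of $F'$ on all components, or disagrees on all. In the second case
replace $h$ by $-h$. Number the components of $C$ as those of $\partial F$. Since
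$\varphi$ preserves orientations and numberings, $f_i^{-1}(C)$ is equivalent to $L_i$
for $i=1,2$.

It remains to knot the spheres. Choose disjoint small 5-balls $B_1,B_2$ such that
$B_i$ meets $f_i(S^3)$ in a standard 3-disc and misses the other sphere. Inside
$B_i$, form the connected sum of $f_i(S^3)$ with $X_i$. This changes $f_i$ only on a
3-disc disjoint from $f_i^{-1}(C)$, and leaves the intersection as it was. The new
embeddings realize $(L_1,L_2,X_1,X_2)$.
\end{proof}

Propositions \ref{parity}, \ref{arf} and \ref{suff} together prove Theorem
\ref{main}.

\end{document}
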